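\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\overline{\mathbb D}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\db}{\overline\partial}
\newcommand{\ep}{\mathbin{\varepsilon}}

\title[Mergelyan type theorems for products]{The exact range of the Mergelyan type theorem for products in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact set $K\subset\CC^n$ with $\Ob(K)=A_D(K)$, we show that this equality passes to the product of $K$ with every other such set if and only if $A_D(K)$ has the approximation property. We construct a bounded domain in $\CC^2$, strictly pseudoconvex except at one boundary point, such that Mergelyan's theorem holds on its closure and fails on the Cartesian square of its closure.
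\end{abstract}

\maketitle

\section{Introduction}

The theorems of Mergelyan and Vitushkin settle the problem of uniform holomorphic approximation on planar compact sets. No comparable answer is known in $\CC^n$; see \cite{FFW}. Write $\Ob(K)$ for the uniform closure on a compact set $K$ of the functions holomorphic near $K$. Its elements are continuous on $K$ and holomorphic along every analytic disc in $K$. Falc\'o, Gauthier, Manolaki and Nestoridis \cite{FGMN} introduced the algebra $A_D(K)$ of all functions with these two properties. We call $K$ a \emph{Mergelyan set} if $\Ob(K)=A_D(K)$.

Their main result \cite[Theorem 4.6]{FGMN}, which corrects a statement of Gamelin and Garnett \cite{GG}, says that the product of a \emph{planar} Mergelyan set and a Mergelyan set in $\CC^m$ is a Mergelyan set. We determine exactly which compact sets, in any dimension, can take the place of the planar factor.

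Section \ref{sec:products} relates the problem to Grothendieck's approximation property. It is classical that this property is sufficient for results on products; see Eifler \cite{Eifler} and Bierstedt \cite{Bierstedt}, and see Weinstock \cite{Weinstock} and Sibony \cite{Sibony} for products of planar sets and strictly pseudoconvex domains. In the other direction, Milne \cite{Milne} showed that every Banach space is complemented in a uniform algebra, so that by Enflo's theorem \cite{Enflo} some uniform algebras fail the property. A recent preprint \cite{LS} asserts that $H^\infty$ fails it too. These algebras do not live on subsets of $\CC^n$. For our problem we need sets in $\CC^n$ on which, in addition, every function in $A_D$ can be approximated.

Sections \ref{sec:chains} and \ref{sec:domains} construct such sets and are the core of the paper. Given any closed subspace $X$ of $c_0$, we find a bounded domain $\Omega\subset\CC^2$ with polynomially convex closure, smooth and strictly pseudoconvex except at one boundary point, such that the polynomials are dense in $A(\overline\Omega)$ and $A(\overline\Omega)$ contains a complemented copy of $X$. We first do this on a union of complex curves shrinking to a point, and then we thicken the curves.

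Our two main results are in Section \ref{sec:main}. By Theorem \ref{thm:main}, a Mergelyan set $K\subset\CC^n$ can replace the planar factor if and only if $A_D(K)$ has the approximation property, and it is enough to test $K$ against the domains just described. In particular, the plane may be replaced by any complex curve, with arbitrary singularities. By Theorem \ref{thm:square}, for one of these domains $\overline\Omega\times\overline\Omega$ is not a Mergelyan set. Hence the product theorem holds for all pairs of Mergelyan sets in $\CC^n$ and $\CC^m$ exactly when $\min(n,m)=1$.

Section \ref{sec:appl} gives applications to infinite products and to vector-valued approximation.

\section{Products and the approximation property}\label{sec:products}

Let $K\subset\CC^n$ be compact. We write $\widehat K$ for its polynomial hull, $\OO(K)$ for the functions holomorphic near $K$, $P(K)$ for the closure of the polynomials in $C(K)$, and $A(K)$ for the functions in $C(K)$ that are holomorphic on $K^\circ$. A function $f\in C(K)$ lies in $A_D(K)$ if $f\circ\phi$ is holomorphic for every holomorphic map $\phi$ from an open disc into $K$. Using only injective maps $\phi$ gives the same algebra \cite[Section 3]{FGMN}. We have
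\[
P(K)\subset\Ob(K)\subset A_D(K)\subset A(K).
\]

\begin{quest}\label{q}
For which Mergelyan sets $K\subset\CC^n$ is $K\times L$ a Mergelyan set whenever $L$ is one? Do all Mergelyan sets have this property?
\end{quest}

The arguments of this section are standard, and we include them in the form we need. All Banach spaces are complex. A Banach space has the \emph{approximation property} if its identity can be approximated by finite rank operators, uniformly on each compact set.

For Banach spaces $E$ and $W$, let $E\ep W$ be Schwartz's $\varepsilon$-product. It consists of the bilinear forms on $E^*\times W^*$ that are weak* continuous on the product of the closed unit balls, with the supremum norm on that product. We call the pair $(E,W)$ \emph{regular} if the algebraic tensor product $E\otimes W$ is dense in $E\ep W$. This notion is symmetric. Bounded operators on the factors induce bounded operators on $\varepsilon$-products, which take tensors to tensors. Therefore \emph{regularity is inherited by isomorphic copies of complemented subspaces}. If $S$ is compact and $E$ is a closed subspace of $C(S)$, we have the usual isometric identification
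\begin{equation}\label{eq:eps}
E\ep W=\{F\in C(S,W):\lambda\circ F\in E\text{ for all }\lambda\in W^*\},
\end{equation}
in which $F$ corresponds to the form $(\mu,\lambda)\mapsto\mu(\lambda\circ F)$.

\begin{lem}[Grothendieck \cite{Groth}]\label{lem:ap}
For a Banach space $W$ the following are equivalent:
\begin{itemize}
\item[(a)] $W$ has the approximation property;
\item[(b)] $(E,W)$ is regular for every Banach space $E$;
\item[(c)] $(E,W)$ is regular for every closed subspace $E$ of $c_0$.
\end{itemize}
\end{lem}

\begin{proof}
Assume (a), embed $E$ in some $C(S)$ and let $F$ be as in \eqref{eq:eps}. If $T$ has finite rank and is close to the identity on $F(S)$, then $T\circ F\in E\otimes W$ is close to $F$. This gives (b), and (b) contains (c).

Assume (c), let $w_j\to0$ in $W$, and let $E\subset c_0$ be the closure of the set of sequences $(\lambda(w_j))_j$, $\lambda\in W^*$. By \eqref{eq:eps} with $S=\mathbb N\cup\{\infty\}$, the sequence $(w_j)$ lies in $E\ep W$. So it is a uniform limit of sequences of the form $\big(\sum_{k=1}^N\lambda_k(w_j)u_k\big)_j$ with $u_k\in W$. Every compact subset of $W$ lies in the closed convex hull of a null sequence, and (a) follows.
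\end{proof}

\begin{prop}\label{prop:pair}
Let $K\subset\CC^n$ and $L\subset\CC^m$ be Mergelyan sets. Then $K\times L$ is a Mergelyan set if and only if $\big(A_D(K),A_D(L)\big)$ is regular.
\end{prop}

\begin{proof}
A function $f\in C(K\times L)$ lies in $A_D(K\times L)$ if and only if all its slices $f(\cdot,w)$ and $f(z,\cdot)$ lie in $A_D(K)$ and $A_D(L)$. Indeed, suppose they do, and let $(\phi_1,\phi_2)$ be a holomorphic disc in $K\times L$. Then $f(\phi_1(s),\phi_2(t))$ is separately, hence jointly, holomorphic, and we may put $s=t$. The converse is clear. Functionals on $A_D(L)$ are given by measures, so \eqref{eq:eps} yields
\[
A_D(K\times L)=A_D(K)\ep A_D(L).
\]
A function in $\OO(K\times L)$ is bounded and holomorphic on a product $U\times U'$ of bounded neighbourhoods of $K$ and $L$. Expanding it in products of orthonormal bases of the Bergman spaces of $U$ and $U'$, we see that $\Ob(K\times L)$ is the closure of $\OO(K)\otimes\OO(L)$. By hypothesis, this is the closure of $A_D(K)\otimes A_D(L)$.
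\end{proof}

We recall two facts. A $W$-valued holomorphic map on an open set $U\subset\CC^n$ is a locally uniform limit of elements of $\OO(U)\otimes W$ \cite{Groth}. If $S\subset\CC$ is compact, every $F\in\Ob(S)\ep W$ is a uniform limit of $W$-valued maps holomorphic near $S$ \cite[Theorem 6.1]{GG}.

\begin{prop}\label{prop:classes}
The space $\Ob(K)$ has the approximation property if the compact set $K\subset\CC^n$ is
\begin{itemize}
\item[(a)] contained in an analytic subset of pure dimension one of an open set, or
\item[(b)] the closure of a strictly pseudoconvex domain with smooth boundary, or
\item[(c)] convex.
\end{itemize}
\end{prop}

\begin{proof}
For (a) and (b) we follow Sakai's proof of Bishop's localization theorem, as presented in \cite[Section 2]{FFW}; compare \cite{Sibony}. Let $S$ be a compact subset of an open Riemann surface, or a set as in (b). Then $S$ has arbitrarily small neighbourhoods $N$ on which $\db u=\alpha$ is solved, for closed $(0,1)$-forms $\alpha$ smooth near $\overline N$, by a linear operator $T_N$ with $\|T_N\alpha\|_N\le C\|\alpha\|_N$, where $C$ is independent of $N$. One uses the Behnke--Stein kernel or Henkin's kernel, respectively \cite{FFW,Range}. By composing with functionals, we get the same bound for forms with values in a finite-dimensional normed space.

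Let $F\in\Ob(S)\ep W$. Each point of $S$ has a compact neighbourhood $\Delta$ such that $F$ is a uniform limit on $S\cap\Delta$ of elements of $\OO(S\cap\Delta)\otimes W$. This follows from the two facts above; at a boundary point in case (b) we first translate $F$ along the normal. Take a finite smooth partition of unity $(\chi_l)$ near $S$, subordinate to such sets $\Delta_l$, and approximants $F_l$ with error less than $\delta$. Put $G=\sum\chi_lF_l$. On $S$ we have $\db G=\sum(F_l-F)\db\chi_l$, so $\db G=O(\delta)$ on a small $N$. Then $G-T_N\db G$ lies in $\OO(S)\otimes W$ and is within $O(\delta)$ of $F$. By Lemma \ref{lem:ap}, $\Ob(S)$ has the approximation property. This proves (b).

For (a), let $\pi:M\to Z$ be the normalization of the curve, and let $S=\pi^{-1}(K)$. If $g\in\OO(S)$ vanishes to a fixed high order at the finitely many points of $S$ over singular points of $Z$, then $g$ descends to a holomorphic function on a neighbourhood of $K$ in $Z$. That neighbourhood is a Stein space, so it has a Stein neighbourhood in $\CC^n$ \cite{Siu}, to which the function extends by Cartan's theorem. Thus $\pi^*$ maps $\Ob(K)$ isometrically onto a subspace of finite codimension of $\Ob(S)$. Such a subspace is complemented, and (a) follows.

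For (c), let $\nu$ be normalized Lebesgue measure on $K$ in its real affine span, and put $T_rf(z)=\int f(rz+(1-r)u)\,d\nu(u)$ for $0<r<1$. These are contractions of $\Ob(K)$ that tend strongly to the identity as $r\to1$. Since $\|T_rf\|_K\le C_r\|f\|_{L^2(\nu)}$, each $T_r$ factors through a Hilbert space. It can therefore be approximated on compact sets by finite rank operators.
\end{proof}

\section{The algebra $A_D(K)$ on chains of curves}\label{sec:chains}

\begin{defn}\label{def:chain}
A compact set $K=\{0\}\cup\bigcup_{k\ge1}V_k\subset\CC^2$ is a \emph{chain}, with \emph{pieces} $V_k$, if the following conditions hold.
\begin{itemize}
\item[(C1)] $V_k=\psi_k(\Gamma_k)$, where $\Gamma_k$ is the closure of a bounded planar domain whose boundary consists of finitely many disjoint piecewise smooth Jordan curves, and $\psi_k$ is an injective holomorphic immersion near $\Gamma_k$. Each $V_k$ is polynomially convex, and $\max_{V_k}|z|\to0$.
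\item[(C2)] $V_k\subset Z_k$, where the $Z_k$ are distinct irreducible algebraic curves that omit $0$.
\item[(C3)] A point common to two pieces, called a \emph{node}, lies in no third piece. It corresponds to interior points of both parameter sets, and the two pieces are transversal there. The set $K\setminus\{0\}$ is connected.
\item[(C4)] The functions that vanish on all but finitely many pieces are dense in
\[
A_0(K)=\{f\in C(K):f(0)=0,\ f\circ\psi_k\in A(\Gamma_k)\text{ for all }k\}.
\]
\end{itemize}
\end{defn}

Each piece contains finitely many nodes. We put $K_n=V_1\cup\dots\cup V_n$ and $K_0=\emptyset$.

The set $\psi_k(\partial\Gamma_k)$ has positive distance from the union of the other pieces. Hence we can choose, by induction on $k$, arbitrarily small connected open sets $\Gamma_k^+\supset\Gamma_k$ such that the sets $\psi_k(\overline{\Gamma_k^+})$ are embedded, omit $0$, tend to $0$, and meet each other only at the nodes. Put $V_k^+=\psi_k(\Gamma_k^+)$. Any union of sets $V_k^+$ is a locally closed complex curve whose singularities are transversal double points. A function on it is holomorphic as soon as it is holomorphic on each $V_k^+$.

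We shall use three standard facts; see \cite{Stout} for the theory of hulls.
\begin{itemize}
\item[(F1)] If $S\subset S'\subset\widehat S$ are compact and $\widehat S\setminus S'$ is countable, then $S'=\widehat S$. Otherwise Baire's theorem would give an isolated point of $\widehat S$ outside $S$, which the Oka--Weil theorem excludes.
\item[(F2)] If $Q$ is polynomially convex and $0\notin Q$, then for every small closed ball $B$ about $0$ and every polynomially convex $S\subset B$, the set $Q\cup S$ is polynomially convex. This is Kallin's lemma, since some polynomial maps $Q$ and $B$ into disjoint closed discs.
\item[(F3)] Let $U$ be Stein, $S\subset U$ compact and $\OO(U)$-convex, and $Z$ a closed subvariety of $U$. Let $g\in\OO(Z)$ and $G\in\OO(S)$ agree on $Z$ near $Z\cap S$. Then $G$ is a uniform limit on $S$ of functions in $\OO(U)$ that equal $g$ on $Z$. This is the Cartan--Oka--Weil theorem \cite[Theorem 2.8.4]{Forst}.
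\end{itemize}

\begin{lem}\label{lem:hull}
Let $K$ be a chain and let $Q$ be a polynomially convex compact set, possibly empty, with $0\notin Q$. Put $Q_n=\widehat{Q\cup K_n}$.
\begin{itemize}
\item[(a)] We have $0\notin Q_n$ for all $n$, and $\widehat{Q\cup K}=Q_n\cup K$ for large $n$.
\item[(b)] The set $K$ is polynomially convex.
\item[(c)] If $Q\cup K$ is polynomially convex, so is $Q\cup K_n$ for every $n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $q$ be a polynomial with zero set $Z_1\cup\dots\cup Z_n$. If $z\notin Q$ and $q(z)\ne0$, take a polynomial $p$ with $p(z)=1>\|p\|_Q$. The polynomials $qp^N$ show that $z\notin Q_n$. Hence $Q_n\subset Q\cup Z_1\cup\dots\cup Z_n$, and $0\notin Q_n$. Under the hypothesis of (c) we also have $Q_n\subset Q\cup K$. Then $Q_n\setminus(Q\cup K_n)$ lies in the countable set $Z'=\bigcup_{k\ne l}Z_k\cap Z_l$, and (F1) gives (c).

Now let $z\in\widehat{Q\cup K}$ with $z\ne0$ and $z\notin Z'$. Choose $k$ such that $z\notin Z_l$ for all $l\ne k$. Let $\nu$ be a Jensen measure for $z$, that is, a probability measure on $Q\cup K$ with $\log|p(z)|\le\int\log|p|\,d\nu$ for all polynomials $p$. It gives no mass to the zero set of a polynomial that does not vanish at $z$. So $\nu$ is carried by $Q\cup V_k$, and $z\in\widehat{Q\cup V_k}$.

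By (F2), if $n$ is large then $Q\cup V_l$ is polynomially convex for all $l>n$. For such $n$ we get $z\in Q_n\cup K$. Thus $\widehat{Q\cup K}\setminus(Q_n\cup K)\subset Z'$, and (F1) gives (a). If $Q=\emptyset$ we can take $n=0$, which gives (b).
\end{proof}

Given a chain $K$, we call a compact set $H$ \emph{admissible} if it is polynomially convex and $H=Q\cup K$ with $Q$ as in Lemma \ref{lem:hull}. Such a set coincides with $K$ near $0$.

\begin{lem}\label{lem:approx}
Let $K$ be a chain.
\begin{itemize}
\item[(a)] $P(K)=A_D(K)=\CC\oplus A_0(K)$. In particular, $K$ is a Mergelyan set.
\item[(b)] If $H$ is admissible and $f\in C(H)$ extends holomorphically to a neighbourhood of $H\setminus\{0\}$, then $f\in P(H)$.
\end{itemize}
\end{lem}

\begin{proof}
Clearly $A_D(K)\subset\CC\oplus A_0(K)$. We treat both parts together, assuming $f(0)=0$. In (a) we take $f\in A_0(K)$, $H=K$, $Q=\emptyset$ and $n=N=0$. In (b) we write $H=Q\cup K$ and choose $n\le N$ such that $V_k\cap Q=\emptyset$ for $k>n$ and $V_k\cap K_n=\emptyset$ for $k>N$.

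Given $\delta>0$, there is $g\in A_0(K)$ such that $\|f-g\|_K<\delta$, $g=f$ on $K_N$, $g$ vanishes on all but finitely many pieces, and every $g\circ\psi_k$ is holomorphic near $\Gamma_k$. To see this, take a sequence $g_\nu\to f$ given by (C4). Extend $(f-g_\nu)|_{K_N}$ to a function $h_\nu\in A_0(K)$ by using, on each of the finitely many further pieces that meet $K_N$, the Lagrange polynomial with the required values at the nodes in $K_N$ and the value $0$ at the other nodes. Put $h_\nu=0$ elsewhere. Then $h_\nu\to0$, so for large $\nu$ the function $g_\nu+h_\nu$ has the first three properties. The last one is obtained from Mergelyan's theorem for finitely connected sets, applied on the finitely many pieces $V_k$, $k>N$, where the function is not zero. Small Lagrange polynomials restore the values at the nodes.

The set $S_0=Q\cup K_n$ is polynomially convex by Lemma \ref{lem:hull}(c). Choose a closed ball $B$ about $0$ that misses $S_0$ and meets only pieces on which $g\equiv0$. By (F2) we may assume that $S=S_0\cup(B\cap H)$ is polynomially convex. Define $G=f$ near $S_0$ and $G=0$ near $B\cap H$.

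Let $Z$ be the union of the finitely many $V_k^+$ with $k>n$ and $V_k\not\subset B$. Take these enlargements so small that their closures miss $Q$ and $g$ extends holomorphically to $Z$. Then $\overline{V_k^+}\cap H=V_k$ for these $k$. So $H$ has a Stein neighbourhood $U$ in which $Z\cap U$ is closed. If one of these $V_k^+$ meets $S_0$, then $k\le N$ and $g=f$ on $V_k$. If it meets $B\cap H$, then $g=0$ on $V_k$. By the identity theorem, $G=g$ on $Z$ near $Z\cap S$.

Since $H\subset S\cup Z$, (F3) provides a function in $\OO(U)$ that is within $2\delta$ of $f$ on $H$. By the Oka--Weil theorem, $f\in P(H)$.
\end{proof}

Our next aim is to realize a subspace of $c_0$ on a chain. We first describe it by finite linear conditions. Let $(e_j)$ be the unit vectors and $c_{00}$ their linear span.

\begin{lem}\label{lem:matrix}
Let $X$ be a closed subspace of $c_0$. There is a matrix $(y_{ij})_{i,j\ge1}$, with finitely many nonzero entries in each row and each column and at least two in each row, that has the following property. Put $y_i(x)=\sum_jy_{ij}x_j$ and
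\[
Y=\{x\in c_0:y_i(x)\to0\},\qquad\|x\|_Y=\max\big(\|x\|_\infty,\ \sup_i|y_i(x)|\big).
\]
Then the Banach space $Y$ contains a complemented copy of $X$, and $c_{00}$ is dense in $Y$.
\end{lem}

\begin{proof}
We use Markushevich's theorem \cite[Chapter 1]{HMVZ}: a dense subspace of at most countable dimension in a Banach space has an algebraic basis with bounded biorthogonal functionals that separate the points of the space.

Placing $X$ on the even coordinates, we may assume $\dim c_0/X=\infty$. Take a biorthogonal system $(\xi_k,\xi_k^*)$ in $X\times c_0^*$ such that the $\xi_k$ span a dense subspace of $X$. Choose $\xi_k'\in c_{00}$ with $\sum\|\xi_k^*\|\,\|\xi_k'-\xi_k\|<1$. The automorphism $x\mapsto x+\sum\xi_k^*(x)(\xi_k'-\xi_k)$ of $c_0$ sends $\xi_k$ to $\xi_k'$. So we may also assume that $X\cap c_{00}$ is dense in $X$.

Now apply the theorem to the image of $c_{00}$ in $c_0/X$. We obtain $v_i\in c_{00}$ and $y_i\in\ell_1$ with
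\[
y_i(v_k)=\delta_{ik},\qquad X=\bigcap_i\ker y_i,\qquad c_{00}\subset X+\operatorname{span}\{v_i\}.
\]
After rescaling, $\|v_i\|_\infty\le2^{-i}$. By the last inclusion, each column of the matrix $y_{ij}=y_i(e_j)$ has finitely many nonzero entries. For $x\in Y$ the series $\sum y_i(x)v_i$ converges in $Y$, and $x\mapsto x-\sum y_i(x)v_i$ is a bounded projection of $Y$ onto $X$. The two norms agree on $X$. It follows that $c_{00}$ is dense in $Y$.

Changing each $y_i$ by a vector of $\ell_1$-norm at most $2^{-i}$ leaves $Y$ unchanged and gives an equivalent norm. We use this to truncate each row, and then to make $y_{ii}$ and $y_{i,i+1}$ nonzero.
\end{proof}

In the next proof each column is represented by a disc, and $x_j$ is a derivative at its centre. Each row is represented by a curve which crosses the relevant discs near their centres, so that $y_i(x)$ becomes, up to a small error, a divided difference on that curve.

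\begin{thm}\label{thm:chain}
For every closed subspace $X$ of $c_0$ there is a chain $K$ such that $A_D(K)$ contains a complemented copy of $X$.
\end{thm}

\begin{proof}
Take $(y_{ij})$ and $Y$ from Lemma \ref{lem:matrix}. Put $I_i=\{j:y_{ij}\ne0\}$, $m_i=|I_i|\ge2$ and $\kappa_i=\sum_j|y_{ij}|$. Each $j$ lies in only finitely many $I_i$.

\smallskip
\emph{Step 1: the discs.} Let $\omega_{ij}$, $j\in I_i$, be the $m_i$-th roots of unity. For $\eta_i>0$ and $j\in I_i$ put
\[
p_{ij}=\eta_i\omega_{ij},\qquad s_{ij}=m_i\eta_i^{m_i-1}\omega_{ij}^{-1}y_{ij}.
\]
Choose the $\eta_i$ successively so small that
\begin{equation}\label{eq:eta}
6m_i\eta_i(1+\kappa_i)^2\le2^{-i}
\end{equation}
and that, for each $j$, the numbers $s_{ij}$ are distinct. Then $0<|s_{ij}|\le m_i\eta_i\kappa_i\le1/12$. Next choose $\tau_j>0$, and then $r_j>0$, such that
\[
\tau_1\le\tfrac14,\qquad\tau_{j+1}\le\tfrac14\tau_j,\qquad r_{j+1}<\tfrac12r_j\tau_j,
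\]
and
\begin{equation}\label{eq:tau}
\tau_j\le|s_{ij}|^2,\qquad 2m_i\eta_i^{-m_i}r_j<2^{-i}\qquad\text{whenever }j\in I_i.
\end{equation}

Let $d_j=(1,0)$ for odd $j$ and $d_j=(0,1)$ for even $j$. With $\DD$ the closed unit disc, define
\[
\varphi_j(\zeta)=r_j\zeta d_j-\sum_{k\ge j}r_k\tau_kd_k,\qquad\Delta_j=\varphi_j(\DD),\qquad\Sigma=\{0\}\cup\bigcup_j\Delta_j.
\]
The constant coordinate of $\varphi_j$ is $-(r_{j+1}\tau_{j+1}+r_{j+3}\tau_{j+3}+\cdots)$. So the discs lie in distinct lines that omit $0$, and $2r_{j+2}<|z|\le2r_j$ on $\Delta_j$. Hence $\Delta_j\cap\Delta_k=\emptyset$ if $|j-k|\ge2$, while $\Delta_j$ and $\Delta_{j+1}$ cross at the single point $\varphi_j(\tau_j)=\varphi_{j+1}(0)$. The points $w_{ij}=\varphi_j(s_{ij})$ are distinct, and each lies on only one disc.

\smallskip
\emph{Step 2: the curves.} We construct, by induction on $i$, pieces $\gamma_i(\Theta_i)$ with $\Theta_i\subset\DD$ and $|\gamma_i|<2^{-i}$ on $\Theta_i$. They will be pairwise disjoint, and $\gamma_i(\Theta_i)$ will meet $\Sigma$ exactly at the points $\gamma_i(p_{ij})=w_{ij}$, transversally.

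Fix $i$ and drop it from the notation. Let $T$ be the union of $\Sigma$ and the earlier pieces, and let $\mathcal Z$ be the union of the countably many algebraic curves that carry the pieces of $T$. Near $w_j$ the set $T$ coincides with $\Delta_j$. Let $\ell$ be the $\CC^2$-valued polynomial of degree less than $m$ with $\ell(p_j)=w_j$ for $j\in I$. Its $k$-th coefficient is $m^{-1}\eta^{-k}\sum_j\omega_j^{-k}w_j$, so $|\ell|<2^{-i}$ on $\DD$ by \eqref{eq:tau}. Put $q(\zeta)=\zeta^m-\eta^m$. For almost every $a\in\CC^2$ the map $\gamma^0=\ell+aq$ has the following properties, since each of them excludes only countably many complex curves of values of $a$:
\begin{itemize}
\item[(i)] both components of its derivative are nonzero at each $p_j$;
\item[(ii)] outside the zeros of $q$ it takes none of the values $0$ and $w_j$, $j\in I$;
\item[(iii)] its value at $\zeta=2$ is not in $\mathcal Z$.
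\end{itemize}
Fix such an $a\ne0$ with $|\gamma^0|<2^{-i}$ on $\DD$.

The proper map $\gamma^0$ takes the value $w_j$ once, with nonzero derivative. So it has degree one onto its image, and it is injective outside a finite set. The set $\gamma^0(\DD)$ omits $0$ and thus meets only finitely many pieces of $T$. By (iii), $\gamma^0(\zeta)\in T$ for only finitely many $\zeta\in\DD$. Let $\Pi$ be the set of points of $\DD$, other than the $p_j$, at which $\gamma^0$ has zero derivative, or has a value in $T$, or has a value that it also takes elsewhere. We have shown that $\Pi$ is finite.

Let $\Theta$ be $\DD$ with the open discs of radius $\delta$ about the points of $\Pi$ removed. Since $|q|\ge3/4$ on the unit circle, for small $\delta$ the set $\Theta$ is as in (C1), contains the $p_j$ in its interior, and satisfies
\begin{equation}\label{eq:length}
\frac1{2\pi}\int_{\partial\Theta}\frac{|d\zeta|}{|q(\zeta)|}\le2.
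\end{equation}
The map $\gamma^0$ embeds a neighbourhood of $\Theta$, and $\gamma^0(\Theta)$ meets $T$ only at the $w_j$, transversally.

To gain polynomial convexity we add poles, a device familiar from embeddings of Riemann surfaces \cite{Wold}. Put
\[
\gamma(\zeta)=\gamma^0(\zeta)+a'q(\zeta)\prod_{b\in\Pi}(\zeta-b)^{-1}.
\]
We still have $\gamma(p_j)=w_j$. For small $a'\in\CC^2$ the map $\gamma$ still embeds a neighbourhood of $\Theta$, satisfies (i), and has $|\gamma|<2^{-i}$ on $\Theta$. By transversality, $\gamma(\Theta)$ still meets $T$ only at the $w_j$. We choose $0<|a'|<|a|$ so that (ii) and (iii) also hold for $\gamma$. Then $\gamma$ is a proper map of $M=\CC\setminus\Pi$, of degree one, onto an irreducible algebraic curve $Z$ with $0\notin Z$ and $Z\not\subset\mathcal Z$.

Thus $\gamma:M\to Z$ is the normalization. Let $c\not\equiv0$ be a polynomial that vanishes to high order at the points over the singularities of $Z$. For every $h\in\OO(M)$, the function $ch$ descends to $Z$, and so it equals $G\circ\gamma$ with $G$ entire. Every bounded component of $\CC\setminus\Theta$ meets $\Pi$. Hence, if $\zeta\in M\setminus\Theta$ and $c(\zeta)\ne0$, Runge's theorem gives $h$ with $|ch(\zeta)|>\|ch\|_\Theta$. The hull of $\gamma(\Theta)$ lies in $Z$, so it differs from $\gamma(\Theta)$ by a finite set. By (F1), $\gamma(\Theta)$ is polynomially convex.

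This completes the induction. The set $K=\Sigma\cup\bigcup_i\gamma_i(\Theta_i)$ satisfies (C1)--(C3).

\smallskip
\emph{Step 3: an interpolation estimate.} Let $A_0(\Sigma)$ consist of the $f\in C(\Sigma)$ with $f(0)=0$ and $f_j:=f\circ\varphi_j\in A(\DD)$ for all $j$. Put $Rf=(f_j'(0))_j\in c_0$. Let $\Lambda_if=\sum_{k<m_i}c_k\zeta^k$ be the polynomial with the value $f(w_{ij})$ at $p_{ij}$ for $j\in I_i$. We claim that
\begin{equation}\label{eq:key}
|c_{m_i-1}-y_i(Rf)|+\sum_{k<m_i-1}|c_k|\le2^{-i}\|f\|_\Sigma.
\end{equation}

Let $\|f\|_\Sigma\le1$ and $x=Rf$, so that $|x_j|\le1$. By Schwarz's lemma, $|f_{k+1}(0)-f_k(0)|=|f_k(\tau_k)-f_k(0)|\le2\tau_k$. Since $f_k(0)\to0$, it follows that $|f_j(0)|\le4\tau_j\le4|s_{ij}|^2$. Also $|f_j(s)-f_j(0)-sx_j|\le2|s|^2$ for $|s|\le1/2$. Therefore
\[
f(w_{ij})=s_{ij}(x_j+\theta_j),\qquad|\theta_j|\le6|s_{ij}|\le6m_i\eta_i\kappa_i\le1,
\]
and
\[
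c_k=\frac1{m_i\eta_i^k}\sum_{j\in I_i}\omega_{ij}^{-k}f(w_{ij})
=\eta_i^{m_i-1-k}\sum_{j\in I_i}\omega_{ij}^{-k-1}y_{ij}(x_j+\theta_j).
\]
Since $\omega_{ij}^{m_i}=1$, the left side of \eqref{eq:key} is at most $6m_i\eta_i\kappa_i^2+2m_i\eta_i\kappa_i$. Now \eqref{eq:eta} proves the claim.

\smallskip
\emph{Step 4: the complemented copy.} Let $f\in A_0(K)$. By the residue theorem, the coefficient $c_{m_i-1}$ of $\Lambda_if$ equals
\[
\frac1{2\pi\sqrt{-1}}\int_{\partial\Theta_i}\frac{f(\gamma_i(\zeta))}{\zeta^{m_i}-\eta_i^{m_i}}\,d\zeta .
\]
So \eqref{eq:length} and \eqref{eq:key} give $|y_i(Rf)|\le2\|f\|_{\gamma_i(\Theta_i)}+2^{-i}\|f\|_K$, which tends to $0$. Thus $R:A_0(K)\to Y$ is bounded.

Conversely, let $f\in A_0(\Sigma)$ with $Rf\in Y$. Define $\mathcal Ef=f$ on $\Sigma$ and $(\mathcal Ef)\circ\gamma_i=\Lambda_if$ on $\Theta_i$. By \eqref{eq:key} we have $\|\Lambda_if\|_{\DD}\le|y_i(Rf)|+2^{-i}\|f\|_\Sigma\to0$. Hence
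\begin{equation}\label{eq:ext}
\mathcal Ef\in A_0(K),\qquad\|\mathcal Ef\|_K\le\|f\|_\Sigma+\|Rf\|_Y.
\end{equation}
For $x\in Y$ define $f^x\in A_0(\Sigma)$ and $Jx\in A_0(K)$ by
\begin{equation}\label{eq:J}
f^x_j(\zeta)=x_j\zeta-\sum_{k\ge j}\tau_kx_k,\qquad Jx=\mathcal Ef^x.
\end{equation}
Then $J:Y\to A_0(K)$ is bounded and $RJx=x$. So $A_0(K)$ contains a complemented copy of $Y$, and hence of $X$.

\smallskip
\emph{Step 5: condition \textup{(C4)}.} Let $\mathcal N$ be the closure in $A_0(K)$ of the functions that vanish on all but finitely many pieces. Since $\min I_i\to\infty$, we have $J(c_{00})\subset\mathcal N$, and so $J(Y)\subset\mathcal N$. It remains to show that $f\in\mathcal N$ when $f\in A_0(K)$ and $Rf=0$.

The function $f-\mathcal E(f|_\Sigma)$ vanishes on $\Sigma$. It is the uniformly convergent sum of its restrictions to the sets $\gamma_i(\Theta_i)$, extended by zero, so it lies in $\mathcal N$. Let $f^{(n)}$ equal $f-f_{n+1}(0)$ on $\Delta_1\cup\dots\cup\Delta_n$ and $0$ on the rest of $\Sigma$. Then $f^{(n)}\in A_0(\Sigma)$, $Rf^{(n)}=0$ and $f^{(n)}\to f$ uniformly on $\Sigma$. By \eqref{eq:ext}, the functions $\mathcal Ef^{(n)}\in\mathcal N$ converge to $\mathcal E(f|_\Sigma)$. Hence $f\in\mathcal N$.

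Thus $K$ is a chain, and Lemma \ref{lem:approx}(a) finishes the proof.
\end{proof}

\section{Domains with one exceptional boundary point}\label{sec:domains}

\begin{defn}
A bounded domain $\Omega\subset\CC^2$ is a \emph{test domain} if
\begin{itemize}
\item[(a)] $\overline\Omega$ is polynomially convex and has interior $\Omega$;
\item[(b)] $0\in\partial\Omega$, and $\partial\Omega$ is $C^\infty$ and strictly pseudoconvex at every other point;
\item[(c)] $P(\overline\Omega)=A(\overline\Omega)$.
\end{itemize}
\end{defn}

By (c), the four algebras $P$, $\Ob$, $A_D$ and $A$ coincide on $\overline\Omega$, so $\overline\Omega$ is a Mergelyan set.

We recall that a polynomially convex compact set is the zero set of a smooth nonnegative plurisubharmonic function on $\CC^2$, and that the closed sublevel sets of a smooth plurisubharmonic exhaustion of $\CC^2$ are polynomially convex \cite{Stout}. Suppose that such an exhaustion $\rho$ is strictly plurisubharmonic, that $t$ is a regular value, and that $G=\{\rho<t\}$. Then $A(\overline G)=P(\overline G)$, by the theorems of Henkin--Kerzman--Lieb (see \cite{FFW}) and Oka--Weil. Moreover, for every bounded smooth $\db$-closed $(0,1)$-form $\alpha$ on $G$, the equation $\db u=\alpha$ has a solution whose H\"older norm of exponent $1/4$ on $\overline G$ is at most $C_G\|\alpha\|_G$ \cite{Kerzman}.

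\begin{prop}\label{prop:thick}
Let $K$ be a chain and let $U$ be an open set containing $K\setminus\{0\}$. There is a test domain $\Omega$ with $K\subset\overline\Omega\subset U\cup\{0\}$.
\end{prop}

\begin{proof}
Removing from $U$ the origin and a null sequence outside $K$, we may assume that $U\cup\{0\}$ is not a neighbourhood of $0$. Let $B_k$ be the open ball of radius $1/k$ about $0$.

\smallskip
\emph{Step 1: enlarging an admissible set.} Let $H\subset U\cup\{0\}$ be admissible and let $k\ge1$. We claim that there is an admissible $G$ with
\begin{equation}\label{eq:G}
H\subset G\subset U\cup\{0\},\qquad H\setminus B_k\subset G^\circ.
\end{equation}
Write $H=Q\cup K$. By Lemma \ref{lem:hull}(c) we may assume $H\setminus B_k\subset Q$. Let $Q^\delta$ be the hull of the closed $\delta$-neighbourhood of $Q$, and put $G^\delta=\widehat{Q^\delta\cup K}$. As $\delta\to0$ these sets decrease to $Q$ and $H$. By Lemma \ref{lem:hull}(a), $G^\delta$ is admissible for all $\delta$ up to some $\delta_0>0$. The set $G^{\delta_0}$ agrees with $K$ in an open ball $B$ about $0$, and $G^\delta\subset U\cup B$ for small $\delta$. Such a $G^\delta$ satisfies \eqref{eq:G}.

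\smallskip
\emph{Step 2: the induction.} We construct admissible sets $G_k\subset U\cup\{0\}$, smooth strictly plurisubharmonic exhaustions $\rho_k$ of $\CC^2$, and numbers $a_k<b_k$, such that the sets
\[
H_k=G_k\cap\{\rho_k\le a_k\}
\]
are admissible and increasing. Start with $G_0=K$, $\rho_0=|z|^2$, $a_0=\max_K\rho_0$, $b_0=a_0+1$, and put $F_0=\{0\}$.

Suppose stage $k-1$ is complete. Take $G_k$ from Step 1, applied to $H_{k-1}$. Choose a finite set $F_k$ with $F_{k-1}\subset F_k\subset H_{k-1}$ that is $1/k$-dense in $H_{k-1}$. Bounded subsets of $\CC^{F_k}$ are totally bounded. So there is a finite set $\mathcal P_k$ of polynomials, of modulus at most $1$ on $H_{k-1}$, such that every function in the unit ball of $P(H_{k-1})$ is within $1/k$ on $F_k$ of a member of $\mathcal P_k$. The set
\[
N_k=\big\{z\in G_k^\circ\cup B_k:\operatorname{dist}(z,H_{k-1})<1/k,\ |p(z)|<2\text{ for all }p\in\mathcal P_k\big\}
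\]
is an open neighbourhood of $H_{k-1}$.

Let $\sigma\ge0$ be smooth and plurisubharmonic with zero set $G_{k-1}$. As $C\to\infty$, the compact sets $\{\rho_{k-1}+C\sigma\le a_{k-1}+1/C\}$ decrease to $H_{k-1}$. Fix $C$ for which this set lies in $N_k$, and put $\rho_k=\rho_{k-1}+C\sigma$. The critical values of $\rho_k$ form a closed null set, by Sard's theorem. So we can choose $a_{k-1}<a_k<b_k<b_{k-1}$ such that $[a_k,b_k]$ consists of regular values of $\rho_k$ and
\[
\{\rho_k\le b_k\}\subset N_k.
\]
Since $\rho_k=\rho_{k-1}$ on $H_{k-1}$, we have $K\subset H_{k-1}\subset H_k$. Intersections of polynomially convex sets are polynomially convex, so $H_k$ is admissible.

\smallskip
\emph{Step 3: the limit.} Take $t$ with $a_k<t<b_k$ for all $k$, and put
\[
\Omega_k=\{\rho_k<t\},\qquad L=\bigcap_{k\ge1}\overline{\Omega_k}.
\]
We have $\rho_{k+1}\ge\rho_k$, with equality on $G_k\supset\overline{\Omega_k}\setminus B_k$. Hence the $\Omega_k$ decrease, and for $l\ge k$,
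\[
\Omega_l\setminus B_k=\Omega_k\setminus B_k,\qquad L\setminus B_k=\overline{\Omega_k}\setminus B_k\subset G_k.
\]
So $L$ is polynomially convex, $L\subset U\cup\{0\}$, and $L\setminus\{0\}$ is a manifold with smooth strictly pseudoconvex boundary. In particular $0\notin L^\circ$. Since $H_k\subset H_l\subset\Omega_l$ for $l\ge k$, we also have $H_k\setminus\{0\}\subset L^\circ$.

\smallskip
\emph{Step 4: $P(L)=A(L)$.} Let $f\in A(L)$ with $\|f\|_L\le1$. By Lemma \ref{lem:approx}(b), $f\in P(H_{k-1})$. Choose $p_k\in\mathcal P_k$ within $1/k$ of $f$ on $F_k$, and put $g_k=p_k-f$. Since $L\subset N_k$ for all $k$, we have $\|g_k\|_L\le3$, and $\bigcup F_k$ is dense in $L$. By Montel's theorem, $g_k\to0$ pointwise on $L^\circ$. Also $g_k(0)\to0$.

We pass to uniform approximation by an argument from the theory of Henkin measures; compare \cite{CR}. Let $\mu$ be a measure on $L$ that annihilates the polynomials. Fix $n\ge2$ and a smooth function $0\le\chi\le1$ with $\chi=0$ near $\overline{B_n}$ and $\chi=1$ outside $B_{n-1}$. Extended by zero in $B_n$, the function $\chi g_k$ is continuous on $\overline{\Omega_n}$ and smooth in $\Omega_n$. The forms $\db(\chi g_k)=g_k\db\chi$ are uniformly bounded and tend to $0$ pointwise on $\Omega_n$.

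Solve $\db u_k=g_k\db\chi$ on $\Omega_n$ with uniformly bounded H\"older norms. Along a subsequence $u_k\to u$ uniformly, and $\db u=0$. Both $u$ and $\chi g_k-u_k$ lie in $A(\overline{\Omega_n})=P(\overline{\Omega_n})$. So along this subsequence
\[
\int\chi g_k\,d\mu=\int u_k\,d\mu\longrightarrow\int u\,d\mu=0.
\]
On the other hand,
\[
\Big|\int f\,d\mu\Big|=\Big|\int g_k\,d\mu\Big|\le\Big|\int\chi g_k\,d\mu\Big|+|g_k(0)|\,\|\mu\|+3|\mu|(B_{n-1}\setminus\{0\}).
\]
Letting $k\to\infty$ along the subsequence, and then $n\to\infty$, we get $\int f\,d\mu=0$. By the Hahn--Banach theorem, $f\in P(L)$.

\smallskip
\emph{Step 5: connectedness.} The components of $L\setminus\{0\}$ are relatively open and closed. Let $L'$ be the union of $\{0\}$ and the component that contains $K\setminus\{0\}$. Its interior $\Omega$ is a domain with closure $L'$. A function $f\in A(L')$, extended by the constant $f(0)$, lies in $A(L)=P(L)$. Hence $A(L')=P(L')$. For $j=1,2$, the function equal to $0$ on $L'$ and to $z_j$ on $L\setminus L'$ also lies in $P(L)$. These two functions vanish on $\widehat{L'}\subset L$, so $\widehat{L'}=L'$. Thus $\Omega$ is a test domain.
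\end{proof}

\begin{thm}\label{thm:domain}
For every closed subspace $X$ of $c_0$ there is a test domain $\Omega$ such that $A(\overline\Omega)$ contains a complemented copy of $X$.
\end{thm}

\begin{proof}
Take $Y$, $K$, $R$ and $J$ from the proof of Theorem \ref{thm:chain}. The curve $V^+=\bigcup_kV_k^+$ has no compact irreducible component, so it is Stein. By Siu's theorem \cite{Siu}, it is a closed subvariety of a Stein open set $U_1\subset\CC^2\setminus\{0\}$. The restriction map $\OO(U_1)\to\OO(V^+)$ is a surjection of Fr\'echet spaces by Cartan's theorem. It is therefore open, and null sequences lift to null sequences.

By \eqref{eq:J}, on each piece the function $Je_l$ is a polynomial in the parameter, so it extends to $V^+$. On a fixed piece it is the constant $-\tau_l$ for all large $l$. Since $\tau_l\le4^{-l}$, we have $2^lJe_l\to0$ in $\OO(V^+)$. Choose extensions $h_l\in\OO(U_1)$ of $Je_l$ with $2^lh_l\to0$ in $\OO(U_1)$. Then $h=(h_l):U_1\to\ell_1$ is continuous. For $x\in Y$ the function $\widetilde Jx=\sum_lx_lh_l$ is holomorphic on $U_1$. It equals $Jx$ on $K\setminus\{0\}$, because this is so for $x$ in the dense subspace $c_{00}$.

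Consider the open neighbourhood of $K\setminus\{0\}$ given by
\[
U=\big\{z\in U_1:|z-w|+\|h(z)-h(w)\|_1<|w|/2\text{ for some }w\in K\setminus\{0\}\big\}.
\]
For $z$ and $w$ as in this formula,
\[
|w|<2|z|,\qquad|\widetilde Jx(z)|\le|Jx(w)|+|w|\,\|x\|_\infty.
\]
So $\widetilde Jx$, given the value $0$ at the origin, is continuous on $U\cup\{0\}$ and is bounded there by a constant times $\|x\|_Y$.

Let $\Omega$ be given by Proposition \ref{prop:thick}. Then $\widetilde J:Y\to A(\overline\Omega)$ is bounded, and $f\mapsto R\big(f|_K-f(0)\big)$ is a bounded left inverse. Hence $A(\overline\Omega)$ contains a complemented copy of $Y$, and therefore of $X$.
\end{proof}

\section{Mergelyan type theorems for products}\label{sec:main}

We can now answer both parts of Question \ref{q}.

\begin{thm}\label{thm:main}
Let $K\subset\CC^n$ be a compact set with $\Ob(K)=A_D(K)$. The following are equivalent:
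\begin{itemize}
\item[(a)] $\Ob(K\times L)=A_D(K\times L)$ for every $m$ and every compact $L\subset\CC^m$ with $\Ob(L)=A_D(L)$;
\item[(b)] $\Ob(K\times\overline\Omega)=A_D(K\times\overline\Omega)$ for every test domain $\Omega\subset\CC^2$;
\item[(c)] $\Ob(K\times L)=A_D(K\times L)$ for every chain $L\subset\CC^2$;
\item[(d)] $A_D(K)$ has the approximation property.
\end{itemize}
\end{thm}

\begin{proof}
Lemma \ref{lem:ap} and Proposition \ref{prop:pair} show that (d) implies (a). Chains and closures of test domains are Mergelyan sets, so (a) implies (b) and (c).

Assume (b), let $X$ be a closed subspace of $c_0$, and take $\Omega$ from Theorem \ref{thm:domain}. By Proposition \ref{prop:pair}, the pair $\big(A(\overline\Omega),A_D(K)\big)$ is regular. Hence so is $\big(X,A_D(K)\big)$. Since $X$ is arbitrary, Lemma \ref{lem:ap} gives (d). The same argument, with Theorem \ref{thm:chain}, shows that (c) implies (d).
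\end{proof}

Together with Proposition \ref{prop:classes}, this gives the following corollary. The case in which the curve is $\CC$ is \cite[Theorem 4.6]{FGMN}.

\begin{cor}\label{cor:classes}
Let $K\subset\CC^n$ and $L\subset\CC^m$ be Mergelyan sets. Suppose that $K$ lies in a complex curve, possibly singular, or is convex, or is the closure of a smoothly bounded strictly pseudoconvex domain. Then $K\times L$ is a Mergelyan set.
\end{cor}

Our second main result shows that the conditions of Theorem \ref{thm:main} can fail in $\CC^2$, even when the two factors are equal.

\begin{thm}\label{thm:square}
There is a bounded domain $\Omega\subset\CC^2$ with polynomially convex closure, whose boundary is $C^\infty$ and strictly pseudoconvex except at one point, such that
\[
P(\overline\Omega)=A_D(\overline\Omega)=A(\overline\Omega)\qquad\text{but}\qquad\Ob(\overline\Omega\times\overline\Omega)\ne A_D(\overline\Omega\times\overline\Omega).
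\]
There is also a chain $K\subset\CC^2$ such that $P(K)=A_D(K)$ but $\Ob(K\times K)\ne A_D(K\times K)$.
\end{thm}

\begin{proof}
Let $W$ be a complex Banach space without the approximation property \cite{Enflo,Davie}. By Lemma \ref{lem:ap}, there is a closed subspace $X_1\subset c_0$ such that $(X_1,W)$ is not regular. By symmetry and the same lemma, $X_1$ fails the approximation property. So there is a closed subspace $X_2\subset c_0$ such that $(X_2,X_1)$ is not regular.

Apply Theorem \ref{thm:domain} to $X_1\oplus X_2\subset c_0\oplus c_0\cong c_0$. The algebra $A_D(\overline\Omega)=A(\overline\Omega)$ contains complemented copies of $X_1$ and $X_2$. Hence $\big(A_D(\overline\Omega),A_D(\overline\Omega)\big)$ is not regular, and Proposition \ref{prop:pair} gives the first assertion. For the second, use Theorem \ref{thm:chain} instead.
\end{proof}

\begin{cor}
Let $n,m\ge1$. The product of every Mergelyan set in $\CC^n$ with every Mergelyan set in $\CC^m$ is a Mergelyan set if and only if $\min(n,m)=1$.
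\end{cor}

\begin{proof}
Sufficiency is \cite[Theorem 4.6]{FGMN}. If $n,m\ge2$, place the set $\overline\Omega$ of Theorem \ref{thm:square} in two-dimensional coordinate subspaces of $\CC^n$ and $\CC^m$. This changes neither $\Ob$ nor $A_D$, for the factors or for their product.
\end{proof}

\begin{rem}
By Corollary \ref{cor:classes}, neither factor of a counterexample can lie in a single complex curve or be the closure of a smoothly bounded strictly pseudoconvex domain. The two examples of Theorem \ref{thm:square} violate these respective conditions at one point only. We do not know whether there is a counterexample in which both factors are closures of weakly pseudoconvex domains with everywhere smooth boundary.
\end{rem}

\section{Applications}\label{sec:appl}

Let $K_i\subset\CC^{n_i}$, $i\in I$, be any family of compact sets, and give $K=\prod_{i\in I}K_i$ the product topology. In analogy with \cite[Definition 5.1]{FGMN}, let $A_D(K)$ consist of the continuous functions that belong to $A_D(K_i)$ in the $i$-th variable whenever the other variables are fixed. For finite $I$ this agrees with the earlier definition, by the first argument in the proof of Proposition \ref{prop:pair}. For planar factors, the next result and Runge's theorem give \cite[Theorem 5.2]{FGMN}.

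\begin{cor}
Suppose that every $K_i$ is a Mergelyan set, and that $A_D(K_i)$ has the approximation property for all $i$ with at most one exception. Then finite sums of finite products of functions from the algebras $\OO(K_i)$ are dense in $A_D(K)$. The conclusion can fail if two exceptions are allowed.
\end{cor}

\begin{proof}
By uniform continuity, $f\in A_D(K)$ is a uniform limit of functions obtained from it by fixing all but finitely many variables. So we may assume that $I$ is finite. Start with the exceptional factor, if there is one, and adjoin the others one at a time. Theorem \ref{thm:main} shows that $K$ is a Mergelyan set. As in the proof of Proposition \ref{prop:pair}, the sums of products are dense in $\Ob(K)$. The last assertion follows from Theorem \ref{thm:square}.
\end{proof}

On a planar Mergelyan set, approximation holds automatically for maps into any Banach space \cite[Corollary 6.2]{GG}, and the proof in \cite{FGMN} rests on this fact. It has no analogue in two variables.

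\begin{cor}
There are a test domain $\Omega\subset\CC^2$, a separable Banach space $W$ and a continuous map $F:\overline\Omega\to W$, holomorphic on $\Omega$, that is not a uniform limit of $W$-valued maps holomorphic near $\overline\Omega$.
\end{cor}

\begin{proof}
Take $\Omega$ from Theorem \ref{thm:square} and $W=A(\overline\Omega)$. Choose $F\in A(\overline\Omega)\ep W$ outside the closure of $A(\overline\Omega)\otimes W$. By \eqref{eq:eps}, $F$ is continuous on $\overline\Omega$ and weakly holomorphic, hence holomorphic, on $\Omega$. Every $W$-valued map holomorphic near $\overline\Omega$ belongs to that closure, so such maps cannot approximate $F$.
\end{proof}

\end{document}
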